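\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\proof}{\noindent{\em Proof.\/ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it Step} #1.}
\newcommand{\D}{\slashed{\partial}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Mx}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal $\epsilon$-Regularity and Failure of Partial Regularity\\ for Nonlinear Dirac Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

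\begin{abstract}
We prove that an $L^p$ weak solution, $p>3$, of the cubic Dirac equation on an $n$-dimensional spin
manifold is smooth wherever it is small in $B^{-1/2}_{\infty,\infty}$, the largest scale invariant
space, and that this is false for $p=3$. For $n\ge3$ we show that smallness at a single scale does
not suffice: for suitable constant coefficients, every nonempty closed set is the singular set of a
weak solution of small energy. For $n\ge4$ we obtain stationary Dirac-harmonic maps with curvature
term whose spinor is unbounded on every open set.
\end{abstract}

\section{Introduction}

Dirac equations with a cubic nonlinearity occur in the spinor representation of surfaces and in the
supersymmetric $\sigma$-model. Chen-Jost-Wang \cite{cjw} treated both by means of the system
\begin{equation}\label{dirac}
\D\psi^i=F^i(\psi):=\sum_{j,k,l=1}^N H^i_{jkl}\langle\psi^j,\psi^k\rangle\psi^l,\qquad 1\le i\le N.
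\end{equation}
The purpose of this paper is to find out how much smallness is needed to make a weak solution of
(\ref{dirac}) smooth.

We first fix the notation; see \cite{lm} for spin geometry. Throughout, $(M,g)$ is a spin manifold
of dimension $n\ge2$, whose spinor bundle $\Sigma$ has complex rank $L$ and Hermitian metric
$\langle\cdot,\cdot\rangle$. Clifford multiplication is written $\circ$, and
$\D=e_\alpha\circ\nabla_{e_\alpha}$. The unknown $\psi=(\psi^1,\dots,\psi^N)$ is a section of
$\Sigma^N$, and the $H^i_{jkl}$ are smooth real functions. We say that (\ref{dirac}) is of
{\it curvature type} if it is the Euler-Lagrange equation of
\begin{equation}\label{action}
\int\big(\re\langle\psi,\D\psi\rangle-Q(\psi)\big),\qquad
Q(\psi)=\sum R_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle,
\end{equation}
for an algebraic curvature tensor $R$ on $\R^N$. This is the spinor equation of a Dirac-harmonic map
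with curvature term whose map is constant \cite[\S1]{cjw}.

Wang \cite{wang} proved that an $L^4$ weak solution is smooth in $B_{r_0/2}(x_0)$ if
\begin{equation}\label{wang}
\sup_{x\in B_{r_0}(x_0),\ 0<r\le r_0}\ r^{2-n}\int_{B_r(x)}|\psi|^4
\end{equation}
is small. He deduced that $L^{2n}$ solutions are smooth, which for $n=2$ answered a question from
\cite{cjw}. His theorem has been extended to inhomogeneous Dirac systems by
Jost-Ke\ss ler-Tolksdorf-Wu-Zhu \cite[Lemma 6.1]{jktwz}, and to the coupled $\sigma$-model in all
dimensions by Jost-Wu-Zhu \cite{jwz}. These extensions work in the same Morrey space. The known
partial regularity theorems for stationary solutions of the coupled systems \cite{wx,jlz,jwz}
assume $\nabla\psi\in L^q$ for some $q>\frac{2n}3$, which forces (\ref{wang}) to be small for small
$r_0$. Some such hypothesis is used because the monotonicity formulas contain terms without a sign
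(cf.\ \cite{branding,jwz}). This leaves the following question.

\begin{question}\label{quest}
What is the weakest scale invariant norm that can replace (\ref{wang})? For $n\ge3$, is it enough
that $r^{2-n}\int_{B_r(x)}|\psi|^4$ be small on one ball, at least for stationary solutions?
\end{question}

A positive answer to the second part would make the singular set $\mathcal H^{n-2}$-null, as it is
for stationary harmonic maps \cite{bethuel}. We answer the first part, and show that the answer to
the second is negative.

\begin{definition}\rm
A {\it weak solution} is a section $\psi\in L^3_{\rm loc}$ which satisfies (\ref{dirac}) in the
sense of distributions. (In \cite{wang} it is required that $\psi\in L^4$.) Its {\it singular set}
consists of the points near which it is not essentially bounded. By linear elliptic theory, $\psi$
is smooth off this set.
\end{definition}

Let $\Omega\subset\R^n$ be a relatively compact part of a coordinate chart of $M$ in which
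$\frac12 I\le(g_{\alpha\beta})\le2I$ and $\Sigma$ is trivialized by a unitary frame. Balls and
integrals are Euclidean, and $\psi_{x,r}$ denotes the mean value of $\psi$ over $B_r(x)$. Fix
$\Lambda>0$ such that $|F(\psi)|\le\Lambda|\psi|^3$ on $\Omega$.

\begin{theorem}\label{reg}
For $n\ge2$ there is $c_n>0$ with the following property. Let $3<p<\infty$,
$B_{2r_0}(x_0)\subset\Omega$, and let $\psi\in L^p(B_{2r_0}(x_0))$ be a weak solution of
(\ref{dirac}) such that
\begin{equation}\label{small}
\sup_{x\in B_{r_0}(x_0),\ 0<r\le r_0}r^{\frac12}|\psi_{x,r}|\le\epsilon,
\qquad\hbox{where } \ 0<\Lambda\epsilon^2\le c_n\Big(1-\frac3p\Big).
\end{equation}
Then $\psi\in C^\infty(B_{r_0}(x_0))$, and
\begin{equation}\label{est}
\|\nabla^l\psi\|_{C^0(B_{r_0/2}(x_0))}\le C\epsilon\, r_0^{-l-\frac12},\qquad l\ge0,
\end{equation}
with $C$ depending only on $l$, $\Lambda$, $H$ and the chart.
\end{theorem}

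The absolute value in (\ref{small}) is outside the integral, so the condition puts no bound on the
energy. On $\R^n$ the supremum is at most $C\|\psi\|_{\dot B^{-1/2}_{\infty,\infty}}$, because the
characteristic function of a ball lies in $\dot B^{1/2}_{1,1}$. This Besov space contains every
Banach space continuously embedded in the tempered distributions whose norm is invariant under
translations and under the scaling $\psi\mapsto\lambda^{1/2}\psi(\lambda\,\cdot)$ of (\ref{dirac}),
as one sees by testing against a Gaussian. H\"older's inequality gives the following corollary,
whose case $p=q=4$ is Wang's theorem.

\begin{corollary}
Let $p>3$ and $q\ge1$. An $L^p$ weak solution of (\ref{dirac}) is smooth in $B_{r_0}(x_0)$ if
$r^{\frac q2-n}\int_{B_r(x)}|\psi|^q$ is sufficiently small, in terms of $n,p,q,\Lambda$, for all
$x\in B_{r_0}(x_0)$ and $0<r\le r_0$.
\end{corollary}

The only exponent for which the equation makes sense and which Theorem \ref{reg} omits is $p=3$.
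There the conclusion fails, even for the simplest nonlinearity.

\begin{theorem}\label{endpoint}
For $n\ge2$, $N=1$ and any $\epsilon>0$, the equation $\D\psi=|\psi|^2\psi$ has a compactly
supported weak solution $\psi\in L^3(\R^n)\setminus L^4(\R^n)$ such that
$r^{\frac12-n}\int_{B_r(x)}|\psi|\le\epsilon$ for all $x\in\R^n$ and $r>0$.
\end{theorem}

We turn to the second part of Question \ref{quest}.

\begin{theorem}\label{wild}
For $n\ge3$ there are $N$ and real constants $H^i_{jkl}$ with the following property. For every
nonempty closed set $Z\subseteq\R^n$ and every $\epsilon>0$, (\ref{dirac}) has a weak solution
$\psi$ on $\R^n$ such that
\begin{itemize}
\item[{\rm(i)}] the singular set of $\psi$ is $Z$;
\item[{\rm(ii)}] $r^{\frac p2-n}\int_{B_r(x)}|\psi|^p\le C(n,p)$ for all $x$, all $r>0$ and all
$1\le p<2n$;
\item[{\rm(iii)}] $r^{2-n}\int_{B_r(x)}|\psi|^4\le\epsilon$ for all $x$ and all $r\ge\epsilon$.
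\end{itemize}
\end{theorem}

Taking $Z=\R^n$, we see that below Wang's exponent $2n$ a solution need not have a single regular
point, even if (\ref{wang}) is finite. Neither a variational structure nor stationarity prevents
this. Recall that an $L^4$ solution of an equation of curvature type is {\it stationary} if the
tensor
\[
\mathcal T_{\alpha\beta}=\tfrac12\re\langle\psi,e_\alpha\circ\nabla_\beta\psi
+e_\beta\circ\nabla_\alpha\psi\rangle
-\delta_{\alpha\beta}\big(\re\langle\psi,\D\psi\rangle-Q(\psi)\big)
\]
is weakly divergence free.

\begin{theorem}\label{curv}
For $n=4$, Theorem \ref{wild} holds with an equation of curvature type and with stationary
solutions. For every $n\ge4$ the same equation has stationary solutions on $\R^n$ which are singular
at every point, and which satisfy {\rm(ii)} for $p<8$ as well as {\rm(iii)}. Together with a constant
map, they are weakly Dirac-harmonic maps with curvature term into a closed manifold. All this remains
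true if $\langle\cdot,\cdot\rangle$ is replaced by its real part, as in \cite{branding,jwz}.
\end{theorem}

These solutions have $\nabla\psi\in L^q_{\rm loc}$ for all $q<\frac83$. Hence for $n=4$ the exponent
$\frac{2n}3$ in the partial regularity theorem of \cite{jwz}, read as a local statement, cannot be
lowered. We stress that the coefficients in Theorems \ref{wild} and \ref{curv} are built for the
purpose. We do not decide whether $L^4$ solutions of the particular equation $\D\psi=|\psi|^2\psi$
are partially regular. For equations of curvature type with $n=3$ we disprove only the one-ball
criterion (Remark \ref{three}).

The proof of Theorem \ref{reg} uses Hedberg's argument \cite{hedberg} to obtain a pointwise form of
the refined Sobolev inequality of G\'erard-Meyer-Oru \cite{gmo}. A criterion of the same kind for
the Navier-Stokes equations is due to Cheskidov-Shvydkoy \cite{cs}. Theorem \ref{endpoint} is proved
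by an iteration in the spirit of convex integration with concentrated building blocks \cite{bv}; see
\cite{peng,qz} for other such schemes for semilinear equations. Theorems \ref{wild} and \ref{curv}
are counterparts of Rivi\`ere's everywhere discontinuous harmonic maps \cite{riviere}, which are not
stationary. We glue rescaled singular solutions, as Pacard \cite{pacard}, Mazzeo-Pacard \cite{mp} and
Chen-Lin \cite{cl} did for $-\Delta u=u^p$. The new point is that we do not prove that the linearized
operator of the basic singular solution is onto. Instead we add finitely many spinors to the system
which remove its cokernel.

\section{Proof of Theorem \ref{reg}}

In the chart, $\D=\gamma^\alpha(x)\partial_\alpha+\gamma^0(x)$ with smooth coefficients. For
$x_1\in\Omega$ let $D_0=\gamma^\alpha(x_1)\partial_\alpha$, and let $\Gamma$ be its fundamental
solution, homogeneous of degree $1-n$. By the Calder\'on-Zygmund theorem, $Tf=\nabla(\Gamma*f)$
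extends to a bounded operator on $L^q(\R^n)$ for $1<q<\infty$. The Hardy-Littlewood maximal operator
$\Mx$ has norm at most $C_nq/(q-1)$ on $L^q(\R^n)$.

\begin{lemma}\label{hed}
If $\phi\in W^{1,1}(\R^n)$ has compact support, then for a.e.\ $x$ and all $r>0$,
\[
|\phi(x)-\phi_{x,r}|\le C_n\,r\,\Mx(D_0\phi)(x).
\]
\end{lemma}

\proof Since $\phi=\Gamma*D_0\phi$, the difference is the convolution of $D_0\phi$ with
$r^{1-n}k(\cdot/r)$, where $k(y)=\Gamma(y)-\Gamma_{y,1}$. In the Taylor expansion of $\Gamma$ about
$y$ the linear term has mean zero on $B_1(y)$. Hence $|k(y)|\le C_n|y|^{1-n}(1+|y|)^{-2}$, and this
majorant is radially decreasing and integrable. \qed

\step{1} We claim that if $\psi\in L^s_{\rm loc}(B_{r_0}(x_0))$ for some $s\ge p$, then
$\psi\in L^{3s}_{\rm loc}(B_{r_0}(x_0))$.

Put $q=s/3>1$. As $\D\psi\in L^q_{\rm loc}$, we have $\psi\in W^{1,q}_{\rm loc}$. Let
$B_{2r_1}(x_1)\Subset B_{r_0}(x_0)$ and $\eta\in C_0^\infty(B_{r_1}(x_1))$, with $0\le\eta\le1$ and
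$\eta=1$ near $x_1$. Set
\[
\phi=\eta\psi,\qquad f=D_0\phi\in L^q,\qquad h=\Mx\big(1_{B_{2r_1}(x_1)}\psi\big)\in L^q\cap L^s.
\]
We show that, with a constant $C'$ which may depend on all the data,
\begin{equation}\label{point}
\eta|\psi|^3\le C_n\epsilon^2\Mx f+C'h\qquad\hbox{a.e.}
\end{equation}
Take $x\in B_{r_1}(x_1)$ with $\psi(x)\ne0$, and let $r=4\epsilon^2/|\psi(x)|^2$. If $r>r_1$, then
$|\psi(x)|^3\le4\epsilon^2r_1^{-1}h(x)$. If $r\le r_1$, then (\ref{small}) gives
$|\psi_{x,r}|\le\frac12|\psi(x)|$, so by Lemma \ref{hed}
\begin{align*}
|\phi(x)|\le2\eta(x)|\psi(x)-\psi_{x,r}|
&\le2|\phi(x)-\phi_{x,r}|+2|\phi_{x,r}-\eta(x)\psi_{x,r}|\\
&\le C_nr\Mx f(x)+2r\|\nabla\eta\|_\infty h(x).
\end{align*}
Multiplying by $|\psi(x)|^2=4\epsilon^2/r$ proves (\ref{point}).

Since $f=(D_0-\D)\phi+\nabla\eta\circ\psi+\eta F(\psi)$ and $\nabla\phi=Tf$, it follows that
\[
|f|\le\mathcal A(f):=C_n\Lambda\epsilon^2\Mx f+Cr_1|Tf|+C'h,
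\]
where $C$ depends only on the chart. Write $f=\vartheta\mathcal A(f)$ with $\vartheta$ measurable
and $|\vartheta|\le1$. If $c_n$ is small, the sublinear operator $C_n\Lambda\epsilon^2\Mx$ has norm
at most $\frac14$ on both $L^q$ and $L^s$, because $q\ge p/3$. The same holds for $Cr_1|T\cdot|$ if
$r_1$ is small. Thus $\tilde f\mapsto\vartheta\mathcal A(\tilde f)$ is a contraction both of $L^q$
and of $L^q\cap L^s$. Its unique fixed point $f$ in $L^q$ therefore belongs to $L^s$. By
(\ref{point}), $\eta|\psi|^3\in L^s$, which proves the claim.

By iteration $\psi\in L^s_{\rm loc}$, and hence $\psi\in W^{1,s}_{\rm loc}$, for every $s<\infty$.
Schauder theory now gives $\psi\in C^\infty(B_{r_0}(x_0))$.

\step{2} We prove (\ref{est}). By the interior $W^{1,2n}$ estimate and Morrey's inequality, there
are $C_0=C_0(n)\ge1$ and $R_0>0$, the latter depending on the chart, such that
\[
\mathop{\rm osc}_{B_r(x)}\psi\le C_0(r/R)^{\frac12}\sup_{B_R(x)}\big(|\psi|+R|\D\psi|\big),
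\qquad 2r\le R\le R_0.
\]
Put $K=(8C_0)^2$ and assume $c_n\le1/(32K)$. Let $d(x)=\frac34r_0-|x-x_0|$, and let $x$ maximize
$d|\psi|^2$ on $\{d\ge0\}$. We may assume that the maximum is positive. With $\lambda=|\psi(x)|$ we
have $|\psi|\le2\lambda$ on $B_{d(x)/2}(x)$. Let $r=4\epsilon^2/\lambda^2$ and $R=Kr$. If
$R\le\min\{d(x)/2,R_0\}$, then
\[
\frac\lambda2\le|\psi(x)-\psi_{x,r}|\le\frac18\big(2\lambda+8\Lambda\lambda^3R\big)\le\frac{3\lambda}8,
\]
which is absurd. So $\lambda^2\min\{d(x)/2,R_0\}\le4K\epsilon^2$. Since $\Omega$ is bounded, this
gives $d|\psi|^2\le C\epsilon^2$, and so $|\psi|\le C\epsilon r_0^{-1/2}$ on $B_{5r_0/8}(x_0)$.
Linear interior estimates for $r_0^{1/2}\psi(x_0+r_0\,\cdot)$ yield (\ref{est}). \qed

\section{Proof of Theorem \ref{endpoint}}

From now on $M=\R^n$. In polar coordinates $r\theta$, $\theta\in S^{n-1}$, a radial function $u$ and
a constant spinor $\xi$ satisfy
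\begin{equation}\label{radial}
\D(u\xi)=u'\,\theta\circ\xi,\qquad \D(u\,\theta\circ\xi)=-\Big(u'+\frac{n-1}ru\Big)\xi.
\end{equation}
In this section $F(\psi)=|\psi|^2\psi$, and we write
\[
\mathcal E(\psi)=\D\psi-F(\psi),\qquad [\psi]=\sup_{x\in\R^n,\ r>0}r^{\frac12-n}\int_{B_r(x)}|\psi|.
\]
The theorem follows by repeated use of the next lemma.

\begin{lemma}\label{iter}
There is $C_1=C_1(n)$ such that for each small $\epsilon>0$ there is $\gamma\in(0,1)$ with the
following property. If $\psi\in C_0^\infty(B_1)$ and $[\psi]<2C_1\epsilon$, then there is
$W\in C_0^\infty(B_1)$, of arbitrarily small $L^1$ norm, such that
\[
\|\mathcal E(\psi+W)\|_{L^1}\le(1-\gamma)\|\mathcal E(\psi)\|_{L^1},\quad
\|W\|_{L^3}^3\le C_n\|\mathcal E(\psi)\|_{L^1},\quad [\psi+W]<2C_1\epsilon.
\]
\end{lemma}

\proof {\it Step} 1. Let
\[
v_0=r(1+r^2)^{-\frac n2},\quad u_0=\int_r^\infty v_0^3,\quad
\rho_0=v_0'+\frac{n-1}rv_0=n(1+r^2)^{-\frac n2-1}.
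\]
Then $\int_{\R^n}\rho_0=|S^{n-1}|$ and $u_0\le C(1+r)^{4-3n}$. As $n\ge2$, we get
$v_0^2u_0\le C\rho_0$. For a unit spinor $\xi$ consider the smooth field
\[
w_\xi=\epsilon^3u_0\xi-\epsilon v_0\,\theta\circ\xi .
\]
It satisfies $|w_\xi|\le C\epsilon(1+r)^{1-n}$, and $r^{n-1}w_\xi\to-\epsilon\,\theta\circ\xi$ as
$r\to\infty$. Since $|w_\xi|^2=\epsilon^2v_0^2+\epsilon^6u_0^2$, (\ref{radial}) gives
\[
\mathcal E(w_\xi)=(\epsilon\rho_0-\epsilon^5v_0^2u_0)\xi-\epsilon^6u_0^2w_\xi.
\]
For small $\epsilon$ the bracket is positive, and the last term is $O(\epsilon^7)$ in $L^1$. Hence,
for some $c=c(n)>0$,
\begin{equation}\label{gain}
\|\mathcal E(w_\xi)\|_{L^1}\le(1-c\epsilon^4)\,\epsilon\,|S^{n-1}|.
\end{equation}

\step{2} Fix a smooth nonincreasing $\eta$, equal to $1$ on $[0,\frac12]$ and to $0$ on
$[\frac34,\infty)$. Fix $c_0>0$ such that $\beta(t)=-c_0t^{1-n}\eta'(t)\le1$. Given a spinor $e\ne0$
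and $h>0$, define $\xi$, $s$ and $w$ by
\[
\xi=e/|e|,\qquad\epsilon s^{n-\frac32}=c_0|e|h^n,\qquad w(x)=\eta(|x|/h)\,s^{-\frac12}w_\xi(x/s).
\]
Let $h\to0$, with $\epsilon$ fixed and $|e|$ in a compact subset of $(0,\infty)$. Then $s/h\to0$, so
for $h/2\le|x|\le h$ we have
$s^{-1/2}w_\xi(x/s)=-c_0h^n|x|^{1-n}(\theta\circ e+o(1))=O(h)$. Therefore, uniformly in $x$,
\[
e+\mathcal E(w)=\big(1-\beta(|x|/h)\big)e+\eta(|x|/h)\,s^{-\frac32}\mathcal E(w_\xi)(x/s)+o(1).
\]
We have $|e|\int\beta(|x|/h)\,dx=c_0|e|h^n|S^{n-1}|=\epsilon s^{n-3/2}|S^{n-1}|$. So on the cube
$I=[-h,h]^n$, (\ref{gain}) gives
\begin{equation}\label{cube}
\int_I|e+\mathcal E(w)|\le\big((1-4\gamma)|e|+o(1)\big)|I|,
\end{equation}
where $4\gamma=2^{-n}cc_0|S^{n-1}|\epsilon^4$. The bound on $|w_\xi|$ also gives
\begin{equation}\label{sizes}
|w|\le C\epsilon|x|^{-\frac12},\qquad\int|w|\le Ch|e||I|,\qquad\int|w|^3\le C|e||I|.
\end{equation}

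\step{3} Now let $e(x)=\mathcal E(\psi)(x)$; if $e\equiv0$ take $W=0$. Choose $\delta>0$ such that
$\{|e|>2\delta\}$ carries at least half of $\|e\|_{L^1}$. Divide $\R^n$ into cubes of side $2h$. In
each cube whose center $x_I$ satisfies $|e(x_I)|\ge\delta$, place the field of Step 2 for the spinor
$e(x_I)$, and let $W$ be the sum of these fields. For small $h$ the chosen cubes cover
$\{|e|>2\delta\}$ and lie in $\{e\ne0\}\subset B_1$.

By (\ref{sizes}), $\|W\|_{L^3}^3\le C\|e\|_{L^1}$ and $\|W\|_{L^1}=O(h)$, so $\|W\|_{L^2}\to0$. Thus
$F(\psi+W)-F(\psi)-F(W)\to0$ in $L^1$. Summing (\ref{cube}) and using the uniform continuity of $e$,
we obtain
\[
\|\mathcal E(\psi+W)\|_{L^1}\le(1-2\gamma)\|e\|_{L^1}+o(1).
\]
A ball of radius $r\le h$ meets at most $3^n$ cubes, so
$r^{1/2-n}\int_{B_r(x)}|\psi+W|\le C_1\epsilon+Ch^{1/2}\|\psi\|_\infty$. For $r\ge h$, the second
bound in (\ref{sizes}) and ${\rm supp}\,W\subset B_1$ give $r^{1/2-n}\int_{B_r(x)}|W|=O(h)$. Hence
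$[\psi+W]\le\max\{[\psi],C_1\epsilon\}+o(1)$, and it remains to take $h$ small. \qed

To prove the theorem, start with any $\psi_0\in C_0^\infty(B_1)$ such that
$0<[\psi_0]<2C_1\epsilon$. Define $\psi_{k+1}=\psi_k+W_k$ by Lemma \ref{iter}, with
$\sum\|W_k\|_{L^1}<\|\psi_0\|_{L^1}$. Both $\|\mathcal E(\psi_k)\|_{L^1}$ and $\|W_k\|_{L^3}$ decay
geometrically. So $\psi_k$ converges in $L^3$ to a weak solution $\psi\not\equiv0$, supported in
$\overline{B_1}$, with $[\psi]\le2C_1\epsilon$. Suppose that $\psi\in L^4$. For small $\epsilon$,
Theorem \ref{reg} applies with $r_0=1$ to $\lambda^{1/2}\psi(\lambda\,\cdot)$ and gives
$|\psi|\le C\lambda^{-1/2}$ on $B_{\lambda/2}$ for all $\lambda>0$. This forces $\psi\equiv0$, a
contradiction. \qed

\section{Proof of Theorem \ref{wild}}

Let $n\ge3$ and let $H$ be constant. With Section 5 in mind, we let $\psi$ take values in a real
subspace $E\subseteq(\C^L)^N$. We assume that there is a real subspace $E'$ such that Clifford
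multiplication by any unit vector interchanges $E$ and $E'$, and that $F(E)\subseteq E'$. For
Theorem \ref{wild} itself, $E=E'=(\C^L)^N$. Linearity and orthogonality are understood over $\R$.

For $0<\nu<\frac14$ and $y\ne0$ put $\varrho(y)=\min\{|y|,|y|^{-1}\}$ and
\[
\omega(y)=|y|^{-\frac12}\min\{1,|y|^{-\nu}\},\qquad\tau(y)=|y|^{-\frac32}\varrho(y)^{2\nu}.
\]
Let $X$ and $Y$ be the Banach spaces of $E$-valued and $E'$-valued functions with the norms
$\|\phi\|_X=\||y|^{1/2}\varrho^{-\nu}\phi\|_{L^\infty}$ and $\|h\|_Y=\|h/\tau\|_{L^\infty}$.

\begin{definition}\rm
A {\it profile} is a smooth solution $\Psi:\R^n\setminus\{0\}\to E$ of (\ref{dirac}) with
$\liminf_{y\to0}|y|^{1/2}|\Psi(y)|>0$, such that for some $\nu\in(0,\frac14)$ we have
$|\Psi|\le C\omega$ and there is a bounded linear map $G:Y\to X$ with $(\D-F'(\Psi))Gh=h$ in
$\R^n\setminus\{0\}$ for all $h\in Y$.
\end{definition}

\begin{lemma}\label{glue}
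If there is a profile, then for every nonempty closed $Z$ and every $\epsilon>0$ there is an
$E$-valued weak solution with the properties {\rm(i)--(iii)} of Theorem \ref{wild}. The constant in
{\rm(ii)} depends only on $p$ and the profile.
\end{lemma}

\proof Let $x_1,x_2,\dots$ be a finite or infinite sequence of distinct points of $Z$ which is dense
in $Z$. For scales $s_k>0$ to be chosen, set
\[
\omega_k(x)=s_k^{-\frac12}\omega\Big(\frac{x-x_k}{s_k}\Big),\qquad
\tau_k(x)=s_k^{-\frac32}\tau\Big(\frac{x-x_k}{s_k}\Big).
\]
We write $\omega_{<k}=\sum_{j<k}\omega_j$, $\tau_{\le k}=\sum_{j\le k}\tau_j$, and so on. Let
$\ell_k$ be the least of $1$ and the mutual distances of $x_1,\dots,x_k$, and let
$\rho_k=\ell_k/(4k^2)$.

\step{1} Given $\delta\in(0,1)$, we choose the $s_k$ successively so that
\begin{gather}
s_k\le2^{-k}\delta\rho_k,\qquad\Mx\omega_k(x_j)\le2^{-k}\quad(j<k),\label{scales}\\
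\omega_{<k}^2\,\omega_k+\omega_{<k}\,\omega_k^2\le2^{-k}\delta\,\tau_{\le k}.\label{inter}
\end{gather}
Fix $s_1,\dots,s_{k-1}$, let $s=s_k\to0$, and write $d=|x-x_k|$. Since
$\omega_k\le s^\nu d^{-1/2-\nu}$, (\ref{scales}) holds for small $s$. For (\ref{inter}) let $k\ge2$
and pick $\frac\nu{1+\nu}<\alpha<\frac{2\nu}{1+2\nu}$. Where $d\le s^\alpha$, the function
$\omega_{<k}$ is bounded, and
\[
\frac{\omega_k+\omega_k^2}{\tau_k}\le
\begin{cases}2s^{1/2}&\hbox{if }d\le s,\\
d^{1+\nu}s^{-\nu}+d^{1/2}&\hbox{if }s\le d\le s^\alpha,\end{cases}
\]
which tends to zero uniformly. Where $d\ge s^\alpha$, we have $\omega_k\le o(1)(1+|x|)^{-1/2-\nu}$.
Moreover
\[
(1+|x|)^{-\frac12-\nu}\le C\omega_{<k},\qquad\omega_{<k}^2(1+|x|)^{-\frac12-\nu}\le C\tau_{<k},
\]
as one sees by comparing exponents at infinity and at $x_1,\dots,x_{k-1}$, using $\nu<\frac14$. So
(\ref{inter}) also holds for small $s$.

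\step{2} Let $1\le p<2n$ and $\|h\|_{x,r}=(r^{p/2-n}\int_{B_r(x)}|h|^p)^{1/p}$. Choose
$0<\sigma\le\nu$ with $p(\frac12+\sigma)<n$. Then
$\|\omega_k\|_{x,r}\le C_p\min\{1,(s_k/r)^\sigma\}$. We claim that
\begin{equation}\label{morrey}
\sum_k\|\omega_k\|_{x,r}\le C_p\min\{1,(\delta/r)^\sigma\}.
\end{equation}
The second bound is clear from (\ref{scales}). For the first, let $K$ be the number of indices with
$\rho_k\ge r$. For $k>K$ we have $s_k/r\le2^{-k}$, so these terms have a bounded sum. At most one of
$x_1,\dots,x_K$ lies in $B_{\ell_K/2}(x)$. The others are at distance at least $\ell_K/4$ from
$B_r(x)$, and for them $r^{1/2}\omega_k\le(4r/\ell_K)^{1/2}\le1/K$ on $B_r(x)$. This proves
(\ref{morrey}). Also $\sum\tau_k\in L^1_{\rm loc}$, because
$\tau_k\le s_k^{2\nu}|x-x_k|^{-3/2-2\nu}$.

\step{3} For $\phi=(\phi_k)$ in the unit ball of $\ell^\infty(X)$ define
\begin{gather*}
\psi_k(x)=s_k^{-\frac12}(\Psi+\phi_k)\Big(\frac{x-x_k}{s_k}\Big),\\
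I_k=F(\psi_{\le k})-F(\psi_{<k})-F(\psi_k),\qquad J_m=\sum_{k\ge m}\frac{I_k}{\tau_{\le k}}.
\end{gather*}
In this step $C$ depends only on $F$ and the profile. We have $|\psi_k|\le C\omega_k$, and $I_k$ is
a sum of trilinear terms each of which contains both $\psi_k$ and $\psi_{<k}$. By (\ref{inter}), the
maps $\phi\mapsto J_m\in L^\infty$ are bounded by $C\delta$ and have Lipschitz constant at most
$C\delta$. On the unit ball of $X$, the remainder
$\mathcal N(\varphi)=F(\Psi+\varphi)-F(\Psi)-F'(\Psi)\varphi$ satisfies
\[
\|\mathcal N(\varphi)-\mathcal N(\tilde\varphi)\|_Y
\le C(\|\varphi\|_X+\|\tilde\varphi\|_X)\|\varphi-\tilde\varphi\|_X.
\]
So for small $\delta$ the map
\[
\phi\longmapsto\Big(G\big[\mathcal N(\phi_m)+\tau\,J_m(x_m+s_m\,\cdot)\big]\Big)_m
\]
is a contraction of the closed ball of radius $\sqrt\delta$ in $\ell^\infty(X)$. At its fixed point,
\begin{equation}\label{piece}
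\D\psi_m=F(\psi_m)+\tau_mJ_m
\end{equation}
away from $x_m$. This holds across $x_m$ as well, since cutting off in $B_r(x_m)$ makes an error
$O(r^{n-3/2})$.

By (\ref{morrey}), $\psi=\sum\psi_m$ converges in $L^p_{\rm loc}$ for $p<2n$. It satisfies (ii), and
(iii) if $\delta$ is small. In $L^1_{\rm loc}$ we have $\sum_m\tau_mJ_m=\sum_kI_k$ and
$\sum_k(F(\psi_k)+I_k)=F(\psi)$. Summing (\ref{piece}) thus gives $\D\psi=F(\psi)$.

Finally, $|\psi|\le C\,{\rm dist}(\cdot,Z)^{-1/2-\nu}\sum s_k^\nu$, so $\psi$ is locally bounded off
$Z$. As $r\to0$, the mean of $|\psi_m|$ over $B_r(x_m)$ tends to infinity, while that of
$\sum_{k\ne m}|\psi_k|$ stays bounded by (\ref{scales}). So every $x_m$ is singular. The singular set
is closed, and (i) follows. \qed

It remains to construct a profile. Its radial part is given by the next lemma. Put $\mu=n-\frac32$.

\begin{lemma}\label{ode}
There are positive real analytic functions $u,v$ on $(0,\infty)$ with
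\begin{equation}\label{uv}
u'=-v^3,\qquad v'+\frac{n-1}rv=uv^2,
\end{equation}
and with the following behavior. As $r\to0$, both $r^{1/2}u$ and $r^{1/2}v$ have positive limits,
$ruv\to\mu$, and $rv^3/u\to\frac12$. As $r\to\infty$, $v\sim cr^{1-n}$ and
$u\sim c^3r^{4-3n}/(3n-4)$ for some $c>0$.
\end{lemma}

\proof With $t=\log r$, $U=r^{1/2}u$ and $V=r^{1/2}v$, the system reads
\[
\dot U=\tfrac12U-V^3,\qquad\dot V=-\mu V+UV^2.
\]
The origin is a saddle. Take the branch of its stable manifold on which $V>0$. Then $(U,V)$ decays
exponentially as $t\to\infty$, so $V\sim ce^{-\mu t}$ and $u=\int_r^\infty v^3>0$. The function
$w=1/V$ satisfies $\dot w=\mu w-U$, and hence
\[
\ddot w=(n-1)\dot w-\frac\mu2w+w^{-3},\qquad
\frac d{dt}\Big(\frac{\dot w^2}2+\frac{\mu w^2}4+\frac1{2w^2}\Big)=(n-1)\dot w^2.
\]
The function in parentheses is proper on $\{w>0\}$. So the solution exists for all negative time
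and, by LaSalle's principle, tends as $t\to-\infty$ to the only equilibrium, where $w^4=2/\mu$ and
$U=\mu w$. \qed

We use two standard facts. First (see \cite{dss}),
\begin{equation}\label{polar}
\D=\theta\circ\big(\partial_r-r^{-1}\Sp\big),\qquad\Sp(\theta\circ h)=\theta\circ(1-n-\Sp)h,
\end{equation}
where $\Sp$ is a self-adjoint elliptic operator on $S^{n-1}$ with eigenvalues $0,1,2,\dots$ and
$1-n,-n,\dots$. Thus $\theta\circ$ interchanges the eigenfunctions with negative eigenvalue, which we
call {\it negative modes}, and those with nonnegative eigenvalue.

Second, identify $\R^n\setminus\{0\}$ with the cylinder $\R\times S^{n-1}$ by $t=\log r$, and let
\begin{align*}
\mathcal X&=\{\phi:\ e^{\nu|t|}r^{\frac12}\phi\in W^{1,2n}(\R\times S^{n-1})\},\\
\mathcal Y&=\{h:\ e^{\nu|t|}r^{\frac32}h\in L^{2n}(\R\times S^{n-1})\}.
\end{align*}
Then $Y\subset\mathcal Y$ and $\mathcal X\subset X$ continuously. Let $P(t,\theta)$ be a smooth
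matrix function which converges with all derivatives as $t\to\pm\infty$. Then
$r^{3/2}(\D-P/r)r^{-1/2}$ is elliptic and asymptotically translation invariant on the cylinder. By
the theorem of Lockhart-McOwen \cite{lmc}, $\D-P/r:\mathcal X\to\mathcal Y$ is therefore Fredholm for
all $\nu$ outside a discrete set. The annihilator of its range consists of the smooth solutions
$\zeta$ of the formally adjoint equation on $\R^n\setminus\{0\}$ such that
\begin{equation}\label{dual}
e^{-\nu|t|}r^{\mu}\zeta\in L^{\frac{2n}{2n-1}}(\R\times S^{n-1}).
\end{equation}

We shall consider systems (\ref{dirac}) for $\psi=(\psi_0,(\chi_{j,K}))$, with $j$ in a fixed finite
set and $1\le K\le K_*$, of the form
\begin{equation}\label{aug}
\begin{split}
\D\psi_0&=F_0(\psi_0)+\sum_{j,K}C_j(\psi_0)\chi_{j,K}+(\hbox{terms quadratic in }\chi),\\
\D\chi_{j,K}&=K\,\Pi_j(\psi_0)\chi_{j,K}.
\end{split}
\end{equation}
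Here $C_j$ and $\Pi_j$ are quadratic in $\psi_0$, and the space in which $\chi_{j,K}$ takes its
values depends only on $j$.

\begin{lemma}\label{stab}
Let $\Psi_0=u\xi_1+v\,\theta\circ\xi_2$, with constants $\xi_1,\xi_2$, solve $\D\Psi_0=F_0(\Psi_0)$,
and suppose that $|\Psi_0|\ge v$ and $\Pi_j(\Psi_0)=uv\,\theta\circ$ for all $j$. Put
$L_0=\D-F_0'(\Psi_0)$. Assume that $\zeta=0$ is the only smooth solution of $L_0^*\zeta=0$ on
$\R^n\setminus\{0\}$ such that
\begin{equation}\label{orth}
\int_{S^{n-1}}\re\big\langle C_j(\Psi_0(r\theta))h(\theta),\zeta(r\theta)\big\rangle\,d\theta=0
\end{equation}
for all $j$, all $r>0$ and all negative modes $h$. Then $(\Psi_0,0)$ is a profile for (\ref{aug})
when $K_*$ is large.
\end{lemma}

\proof Let $f(r)=-\int_r^\infty uv$. Then $e^f$ increases from $0$ to $1$, and $f/\log r\to\mu$ as
$r\to0$. Writing $C_j$ for $C_j(\Psi_0)$, the linearization of (\ref{aug}) at $(\Psi_0,0)$ is
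\[
\mathcal L(\phi,\chi)=\Big(L_0\phi-\sum C_j\chi_{j,K},\ (L_K\chi_{j,K})\Big),\qquad
L_K=e^{Kf}\D e^{-Kf}\quad(K\ge1).
\]
The $C_j$ are bounded from $\mathcal X$ to $\mathcal Y$. Fix $\nu\in(0,\frac14)$ such that all the
countably many operators $L_0,L_1,\dots$ are Fredholm.

Each $L_K$ with $K\ge1$ is onto. Indeed, let $\zeta$ annihilate its range. Then $\D(e^{Kf}\zeta)=0$,
and $e^{Kf}\zeta$ satisfies (\ref{dual}) because $f<0$. Its component in the $\lambda$-eigenspace of
$\Sp$ is homogeneous of degree $\lambda$. By (\ref{dual}) this component vanishes unless
$|\lambda+\mu|<\nu$, and no integer $\lambda$ satisfies this inequality.

Next let $\zeta$ annihilate the range of $L_0$ and all the spaces $C_j\ker L_K$, $K\ge1$. Let $h$ be
a negative mode, with eigenvalue $\lambda\le1-n$. Choose $K_0$ with $K_0\mu+\lambda>0$. For
$K\ge K_0$ the function $e^{Kf}r^\lambda h$ belongs to $\mathcal X$, and so to $\ker L_K$. Let $m(r)$
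be the left side of (\ref{orth}) multiplied by $e^{K_0f}r^{\lambda+n-1}$. Then $m\in L^1(0,\infty)$
and
\[
\int_0^\infty\big(e^{f(r)}\big)^k\,m(r)\,dr=0,\qquad k=0,1,2,\dots.
\]
Weierstrass' approximation theorem, in the variable $e^f\in(0,1)$, gives $m=0$. So (\ref{orth})
holds, and $\zeta=0$.

The cokernel of $L_0$ has finite dimension. It is therefore spanned by the spaces $C_j\ker L_K$ with
$K\le K_*$, for some $K_*$. Then $\mathcal L:\mathcal X\to\mathcal Y$ is onto. Its kernel has finite
dimension, so it has a bounded right inverse, which maps $Y$ boundedly into $X$. \qed

We can now prove Theorem \ref{wild}. Regard an $L\times L$ complex matrix as an $L$-tuple of spinors,
namely its columns. The columns of a product $ab^*c$ are sums of columns of $a$ multiplied by
Hermitian products of columns of $b$ and $c$. Hence the following system for matrices
$a,b,\chi_{j,K}$ has the form (\ref{dirac}) with real constant coefficients:
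\begin{align*}
\D a&=bb^*b+\sum_K(bb^*\chi_{1,K}+ab^*\chi_{2,K}),\\
\D b&=bb^*a+\sum_K(bb^*\chi_{3,K}+ab^*\chi_{4,K}),\\
\D\chi_{j,K}&=K\,ab^*\chi_{j,K},\qquad1\le j\le4,\quad1\le K\le K_*.
\end{align*}
Let $\Psi_0=(a,b)=(uI,-v\,\theta\circ I)$. Then $bb^*=v^2I$ and $ab^*=uv\,\theta\circ I$. By
(\ref{radial}) and (\ref{uv}), $(\Psi_0,0)$ is a solution. Condition (\ref{orth}) says that on each
sphere both components of $\zeta$ are orthogonal to $h$ and to $\theta\circ h$, for every negative
mode $h$. These functions span a dense subspace of $L^2(S^{n-1})$, so $\zeta=0$. Lemmas \ref{stab}
and \ref{glue} complete the proof. \qed

\section{Proof of Theorem \ref{curv}}

We construct a system (\ref{aug}) of curvature type for $n=4$, and verify the hypothesis of Lemma
\ref{stab}.

\step{1} Regard $\psi$ as the matrix with columns $\psi^i$. If $\mathsf s,\mathsf t$ are real
symmetric $N\times N$ matrices, then
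\[
R_{ijkl}=\tfrac12(\mathsf s_{ik}\mathsf t_{jl}+\mathsf s_{jl}\mathsf t_{ik}
-\mathsf s_{il}\mathsf t_{jk}-\mathsf s_{jk}\mathsf t_{il})
\]
is an algebraic curvature tensor. With $S=\psi\mathsf s\psi^*$ and $T=\psi\mathsf t\psi^*$, its
quartic form and the nonlinearity in the Euler-Lagrange equation of (\ref{action}) are
\begin{equation}\label{kn}
Q=\tr S\,\tr T-\tr(ST),\qquad F(\psi)=(\tr T-T)\psi\mathsf s+(\tr S-S)\psi\mathsf t.
\end{equation}
If the real part of the Hermitian metric is used, the same formulas hold with the spinor space
regarded as a real Euclidean space.

Represent the quaternions $\mathbb H$ by $d\times d$ matrices in the usual way: complex ones with
$d=2$ in the Hermitian case, real ones with $d=4$ in the real case. Then $q^*=\bar q$ and
$\tr q=d\re q$. We write $p\cdot q=\re(\bar pq)$. Clifford multiplication by $x\in\R^4=\mathbb H$ is
$\big(\begin{smallmatrix}0&-\bar x\\x&0\end{smallmatrix}\big)$. A {\it positive field} is a $d$-tuple
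of spinors of the form $\binom q0$ with $q\in\mathbb H$, and a {\it negative field} is one of the
form $\binom0q$. We identify either with $q$. Our $\psi$ consists of positive fields $a,\xi_K$ and
negative fields $b,\chi_K$, where $1\le K\le K_*$. This defines $E$, and $E'$ is obtained by
interchanging positive and negative.

Let $p$ be one of these fields, and let $q,c,e$ be fields of the opposite sign. Denote by $[p,q;c,e]$
the curvature tensor for which $S=pq^*+qp^*$ and $T=\frac12(ce^*+ec^*)$. On $E$ the matrix $S$ is
block off-diagonal, while $T$ is the scalar $c\cdot e$ on one diagonal block and zero elsewhere. By
(\ref{kn}), $Q=0$ on $E$, and the contributions of $[p,q;c,e]$ to the equations are
\[
\D p:\ (d-1)(c\cdot e)q,\qquad\D q:\ d(c\cdot e)p,\qquad
\D c:\ -\tfrac12p\bar qe,\qquad\D e:\ -\tfrac12p\bar qc.
\]
They are added when fields coincide. In particular $F(E)\subseteq E'$. We take
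\begin{align*}
R={}&\frac1{d-1}[a,b;b,b]+\sum_KK\big([b,a;\xi_K,\xi_K]-[a,b;\chi_K,\chi_K]\big)\\
&+\frac1{d-1}\sum_K\big(2d[a,b;b,\chi_K]+[a,\chi_K;b,b]+2d[b,a;a,\xi_K]+[b,\xi_K;a,a]\big).
\end{align*}
The contributions of the second line to $\D\chi_K$ and $\D\xi_K$ cancel. Put $\Theta z=z+2d\re z$
and $m=\sum_K\Theta(\bar b\chi_K+\bar\xi_Ka)$. The system on $E$ becomes
\begin{align*}
\D a&=|b|^2b+bm+\cdots,&\D\xi_K&=-Kb\bar a\,\xi_K,\\
\D b&=|b|^2a+a\bar m+\cdots,&\D\chi_K&=Ka\bar b\,\chi_K,
\end{align*}
where $|b|^2=b\bar b$ and the dots are quadratic in $(\xi,\chi)$. This has the form (\ref{aug}). Let
$\Psi_0=(a,b)=(u,-v\theta)$. By (\ref{uv}) it solves the first two equations with $\xi=\chi=0$.
Moreover $-b\bar a=uv\theta$ and $a\bar b=-uv\bar\theta$ are the actions of $uv\,\theta\circ$ on
positive and on negative fields.

\step{2} Let $\zeta=(\zeta_1,\zeta_2)$ satisfy $L_0^*\zeta=0$ and (\ref{orth}). Here $\zeta_1$ is a
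negative field and $\zeta_2$ a positive one. With $(a,b)=\Psi_0$, put
\[
w=\bar b\zeta_1+\bar\zeta_2a,\qquad z=\Theta\bar w .
\]
We show that $w=0$. Below, $\Sp$ acts on $\mathbb H$-valued functions regarded as positive fields.
Then $\Sp=-\sum_i\bar\theta\,t_i\,\partial_{t_i}$ for an orthonormal tangent frame $t_i$ of $S^3$.
Since each $\bar\theta t_i$ is imaginary,
\begin{equation}\label{imag}
\re(\Sp\varphi)=0\quad\hbox{for real valued }\varphi.
\end{equation}
The map $\Theta$ is symmetric, invertible, and commutes with conjugation. Hence
\[
(bm)\cdot\zeta_1+(a\bar m)\cdot\zeta_2=m\cdot w
=\sum_K\big(v\,(\theta\circ\chi_K)\cdot\bar z+u\,\xi_K\cdot z\big).
\]
So (\ref{orth}) says that, on each sphere, $z$ is orthogonal to the negative modes and $\bar z$ is
orthogonal to the other eigenfunctions.

If $\Sp h=\lambda h$, then $r^\lambda h$ is harmonic. Thus $\Sp$ preserves the spherical harmonics of
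degree $l$, and can only have the eigenvalues $l$ and $-l-2$ on them. The component $z_l$ of $z$ of
degree $l$ therefore satisfies
\[
\Sp z_l=lz_l,\qquad\Sp\bar z_l=-(l+2)\bar z_l.
\]
Adding these and using (\ref{imag}) gives $\re z_l=0$. Then $\bar z_l=-z_l$, and the two equations
force $z_l=0$. Hence $w=0$.

\step{3} As $w=0$, we can write $\zeta_2=v\kappa$ and $\zeta_1=u\theta\bar\kappa$ with $\kappa$
smooth and $\mathbb H$-valued. We have
\[
L_0(\alpha,\beta)=(\D\alpha-v^2\beta,\ \D\beta-v^2\alpha)-2(b\cdot\beta)\,(b,a),
\]
and $b\cdot\zeta_1+a\cdot\zeta_2=\re w=0$. So $L_0^*\zeta=0$ reduces to $\D\zeta_2=v^2\zeta_1$ and
$\D\zeta_1=v^2\zeta_2$. By (\ref{polar}) and (\ref{uv}) these equations read
\begin{align*}
r\partial_r\kappa&=(3+\Sp)\kappa-ruv\,(\kappa-\bar\kappa),\\
r\partial_r\bar\kappa&=-(3+\Sp)\bar\kappa-\frac{rv^3}u(\kappa-\bar\kappa).
\end{align*}
Subtracting them and taking real parts, we get $\re\kappa=0$ from (\ref{imag}). Adding them now gives
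\[
(3+\Sp)\kappa=\Big(ruv+\frac{rv^3}u\Big)\kappa .
\]
By Lemma \ref{ode} the factor on the right is analytic in $r$, with limit $3$ at $0$ and limit $8$ at
$\infty$. It is therefore an integer only on a discrete set. As $\Sp$ has integer spectrum, $\kappa$
vanishes for all other $r$, and so $\zeta=0$. Lemmas \ref{stab} and \ref{glue} now give $E$-valued
solutions on $\R^4$ with the properties (i)--(iii).

\step{4} For $n=4$ each $\psi^i$ has pure chirality and $Q(\psi)=0$. Hence $\mathcal T=0$, and $\psi$
is stationary.

For $n>4$, the spinor space is an orthogonal sum of copies of the four-dimensional one, as a module
over $e_1,\dots,e_4$. Place a solution with $Z=\R^4$ in one copy, and extend it independently of the
other variables. It solves the same equation and is singular everywhere. It inherits (ii) for $p<8$,
and (iii) up to a dimensional factor. In particular $\psi\in L^6_{\rm loc}$, and so
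$\psi\in W^{1,2}_{\rm loc}$. For a smooth field $\varphi$ and a compactly supported vector field $V$,
Noether's identity expresses $\int\mathcal T_{\alpha\beta}(\varphi)\partial_\alpha V_\beta$ as a
multiple of the $L^2$ product of $\D\varphi-F(\varphi)$ with the spinorial Lie derivative of
$\varphi$ along $V$. Both sides are continuous on $W^{1,2}_{\rm loc}\cap L^6_{\rm loc}$, so $\psi$ is
stationary.

Finally, $6R$ is the curvature tensor at $0\in\R^N$ of a metric whose coefficients differ from
$\delta_{ij}$ by quadratic forms. This metric is invariant under $y\mapsto-y$, so the covariant
derivative of its curvature vanishes at $0$. Extend it from a neighborhood of $0$ to a metric on
$S^N$. For the constant map with value $0$, every term in the map equation of a Dirac-harmonic map
with curvature term \cite[\S1]{cjw} vanishes, and the spinor equation is the one we have solved. \qed

\begin{remark}\label{three}\rm
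The one-ball criterion fails for stationary solutions in every dimension $n\ge3$, including $n=3$.
Let $\psi=(a,b)$ be a pair of $L\times L$ matrices, and take $S=ab^*+ba^*$ and $T=bb^*/(L-1)$ in
(\ref{kn}). At $\Psi_0=(uI,-v\,\theta\circ I)$ we have $S=0$ and $F(\Psi_0)=v^2(b,a)$, so $\Psi_0$ is
a weak solution of an equation of curvature type. The Clifford relations, and the fact that
multiplication by a vector has trace zero, give $\mathcal T=0$. The stationary solutions
$s^{-1/2}\Psi_0(\cdot/s)$ are singular at $0$, while the integral of their fourth power over $\R^n$
is $Cs^{n-2}$, which tends to $0$ with $s$.
\end{remark}

\end{document}
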